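\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{dsfont}
\usepackage[a4paper,top=2.5cm,bottom=2cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\E}{\mathcal{E}}
\newcommand*{\bxi}{\boldsymbol{\xi}}
\newcommand*{\btau}{\boldsymbol{\tau}}
\newcommand*{\de}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Intermediate orders of growth in geometric discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

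\begin{abstract}
\noindent
For a convex body $C\subset\R^2$, let $\E_N(C)$ be the infimum, over configurations of $N$ points in the torus, of the mean square discrepancy with respect to translated and dilated copies of $C$. This quantity grows like $\log N$ for polygons and like $N^{1/2}$ for bodies with $\mathcal{C}^2$ boundary. Beretti~\cite{Ber} constructed bodies for which it oscillates between prescribed orders $N^\alpha$ with $\alpha\in(2/5,1/2)$, by gluing monomial arcs and estimating the Fourier transform of the resulting set. We give a short, self-contained proof that needs no special boundary. For a typical body, $\E_N(C)$ comes close to both extreme orders infinitely often. Since its square root has bounded increments in $N$, it passes slowly through all the powers in between. The argument covers every exponent in $(0,1/2]$ as well as the logarithmic order, and one body serves for all prescriptions at once.
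\end{abstract}

\tableofcontents

\section{Introduction}

Let $\T^2=\R^2/\Z^2$ carry its Haar probability measure. By a planar convex body we mean a compact convex subset $C$ of $\R^2$ with interior points, and we write $|C|$ for its area and $\mathds{1}_C$ for its indicator function. A configuration is a finite family of points of $\T^2$, with repetitions allowed.

Since the work of Roth~\cite{Roth}, a central aim of geometric discrepancy theory has been to determine how well point counts can approximate areas over a given family of sets. Here the family consists of the homothetic copies of one body.

\begin{defn}
Let $C$ be a planar convex body and let $\mathcal{P}$ be a configuration of $N$ points. The \emph{discrepancy} and the \emph{homothetic quadratic discrepancy} (\textit{h.q.d.}) are
\begin{equation*}
\mathcal{D}(\mathcal{P},C)=\sum_{\mathbf{p}\in\mathcal{P}}\sum_{\mathbf{n}\in\Z^2}\mathds{1}_C(\mathbf{p}+\mathbf{n})-N|C|,
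\qquad
\mathcal{D}_2(\mathcal{P},C)=\int_0^1\!\int_{\T^2}|\mathcal{D}(\mathcal{P},\btau+\delta C)|^2\de\btau\de\delta .
\end{equation*}
The \emph{optimal h.q.d.} is
\begin{equation*}
\E_N(C)=\inf_{\#\mathcal{P}=N}\mathcal{D}_2(\mathcal{P},C).
\end{equation*}
\end{defn}

We always take $N$ to be an integer with $N\geq3$. The notation $f\lesssim_q g$ means that $f\leq cg$ for a constant $c>0$ depending only on $q$, and $f\approx_q g$ means that $f\lesssim_q g\lesssim_q f$. Without a subscript, the constant is absolute. The closed disk of radius $r$ centred at the origin is $B(r)$. The space of planar convex bodies with the Hausdorff metric $d_H$ is $\mathfrak{C}$. It is locally compact by Blaschke's selection theorem, so its residual subsets are dense by Baire's theorem.

The order of growth of $\E_N(C)$ depends on the boundary of $C$. For polygons, it was determined by Beck~\cite{Beck} and by Beck and Chen~\cite{BC}.

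\begin{thm}[Beck--Chen]\label{T:BC}
Every convex polygon $C$ satisfies $\E_N(C)\approx_C\log N$.
\end{thm}

Smooth bodies lie at the other extreme~\cite{BT}.

\begin{thm}[Brandolini--Travaglini]\label{T:BT}
Every planar convex body $C$ with $\mathcal{C}^2$ boundary satisfies $\E_N(C)\approx_C N^{1/2}$.
\end{thm}

The same paper gives examples with exponents between $2/5$ and $1/2$. Beretti~\cite[Thms.~1.5 and~1.6]{Ber} then showed that the order of growth may change infinitely often, in a prescribed way.

\begin{thm}[Beretti]\label{T:Ber}
Let $\{\alpha_i\}_{i\in\mathbb{N}}$ be a sequence in $(2/5,1/2)$, or a sequence in $\{0,1/2\}$. Let $\{\varepsilon_i\}_{i\in\mathbb{N}}$ be small positive numbers and let $\{q_i\}_{i\in\mathbb{N}}$ be positive integers. Then one can find $C\in\mathfrak{C}$ and an increasing sequence of integers $\{N_i\}_{i\in\mathbb{N}}$ such that, for all $i$ and all $N\in[N_i,N_i+q_i]$,
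\begin{equation}\label{E:goal}
\begin{cases}
N^{\alpha_i-\varepsilon_i}\leq\E_N(C)\leq N^{\alpha_i+\varepsilon_i}&\text{if }\alpha_i>0,\\[2pt]
\log^{1-\varepsilon_i}N\leq\E_N(C)\leq\log^{1+\varepsilon_i}N&\text{if }\alpha_i=0.
\end{cases}
\end{equation}
\end{thm}

In \cite{Ber}, the case $\alpha_i\in\{0,1/2\}$ is derived from Theorems~\ref{T:BC} and~\ref{T:BT} by approximation. The case $\alpha_i\in(2/5,1/2)$ is the main result there, and its proof is much longer. It builds $\partial C$ from infinitely many monomial arcs, estimates the chords and the Fourier transform of $C$ scale by scale, and proves matching anisotropic lower and upper bounds for each exponent.

We prove both cases together, in the following stronger form.

\begin{thm}\label{T:main}
There is a residual set $\mathfrak{G}\subset\mathfrak{C}$ with the following property. Let $C\in\mathfrak{G}$, let $\{\alpha_i\}_{i\in\mathbb{N}}$ be any sequence in $[0,1/2]$, let $\{\varepsilon_i\}_{i\in\mathbb{N}}$ be positive numbers, and let $\{q_i\}_{i\in\mathbb{N}}$ be positive integers. Then there is an increasing sequence of integers $\{N_i\}_{i\in\mathbb{N}}$ such that \eqref{E:goal} holds for all $i$ and all $N\in[N_i,N_i+q_i]$.
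\end{thm}

The idea is that the intermediate exponents need no estimates of their own. Adding or deleting one point changes the discrepancy by a bounded amount. Hence $\E_N(C)$ cannot travel from nearly $\log N$ to nearly $N^{1/2}$ without crossing $N^\alpha$, and after the crossing it stays close to $N^\alpha$ for a long time. So it is enough to find a body that approaches both extremes, and Baire's theorem provides one. That typical bodies do so was already observed in \cite[Sec.~2.1]{Ber}, following Gruber~\cite{Gru} and Brandolini, Rigoli and Travaglini~\cite{BRT}. What we add is the crossing argument. Unlike the construction in \cite{Ber}, it gives no explicit description of the boundary.

None of Theorems~\ref{T:BC}--\ref{T:Ber} is used below. The category argument needs only one lower bound and one upper bound, each on a dense family of our choice, and we prove both directly. For the lower bound, a positivity argument replaces the chord estimates of \cite{BT} on which \cite{Ber} relies.

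Section~\ref{S:method} deduces Theorem~\ref{T:main} from these two bounds, and Section~\ref{S:ends} proves them.

\section{The method}\label{S:method}

We first record how $\E_N(C)$ varies with $N$ and with $C$. Both statements are elementary, and the second is a variant of \cite[Lem.~2.1]{Ber}.

\begin{lem}\label{L:stab}
Let $C,C'\subset[-R,R]^2$ be convex bodies, and set $M=(2R+1)^2$. Then
\begin{align}
\big|\E_{N+1}(C)^{1/2}-\E_N(C)^{1/2}\big|&\leq M,\label{E:step}\\
\big|\E_N(C)-\E_N(C')\big|&\leq4MN^2\,|C\triangle C'|.\label{E:cont}
\end{align}
In particular, $\E_N$ is continuous on $\mathfrak{C}$ for each $N$.
\end{lem}

\begin{proof}
On the probability space $\T^2\times[0,1]$, consider the functions
\begin{equation*}
\varphi_{\mathbf{p},C}(\btau,\delta)=\sum_{\mathbf{n}\in\Z^2}\mathds{1}_{\delta C}(\mathbf{p}+\mathbf{n}-\btau)-\delta^2|C|,
\qquad\text{so that}\qquad
\mathcal{D}_2(\mathcal{P},C)=\Big\|\sum_{\mathbf{p}\in\mathcal{P}}\varphi_{\mathbf{p},C}\Big\|_2^2 .
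\end{equation*}
Since $\delta C\subset[-R,R]^2$, both terms of $\varphi_{\mathbf{p},C}$ lie in $[0,M]$, and so $|\varphi_{\mathbf{p},C}|\leq M$. By the triangle inequality, adding or deleting a point changes $\mathcal{D}_2(\mathcal{P},C)^{1/2}$ by at most $M$. Taking infima gives \eqref{E:step}.

Next, $\|\varphi_{\mathbf{p},C}-\varphi_{\mathbf{p},C'}\|_1\leq2|C\triangle C'|$. Since $|a^2-b^2|\leq2NM|a-b|$ when $|a|,|b|\leq NM$, every configuration of $N$ points satisfies
\begin{equation*}
|\mathcal{D}_2(\mathcal{P},C)-\mathcal{D}_2(\mathcal{P},C')|\leq2NM\cdot2N|C\triangle C'|,
\end{equation*}
and \eqref{E:cont} follows.

Finally, if $d_H(C,C')=r\leq1$, then $C'\subset C+B(r)$ and $C\subset C'+B(r)$. Steiner's formula $|C+B(r)|=|C|+r\operatorname{length}(\partial C)+\pi r^2$ then gives $|C\triangle C'|\lesssim_R r$, which proves continuity.
\end{proof}

\subsection{Typical convex bodies}

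The next proposition, proved in Section~\ref{S:ends}, contains the only two discrepancy bounds that we need.

\begin{prop}\label{P:ends}
\leavevmode
\begin{enumerate}[label=\textnormal{\roman*)}]
\item If $C=K+B(r)$ with $K\in\mathfrak{C}$ and $r>0$, then $\E_N(C)\gtrsim_r N^{1/2}$.
\item If $K$ is a convex polygon whose sides all have slopes in $\mathbb{Q}+\sqrt2$, then $\E_{n^2}(K)\lesssim_K\log n$ for all integers $n\geq2$.
\end{enumerate}
\end{prop}

Both families are dense in $\mathfrak{C}$. For the first, $d_H(K+B(r),K)=r$. For the second, the set $\mathbb{Q}+\sqrt2$ is countable and dense, so any $C\in\mathfrak{C}$ is the intersection of its countably many supporting half-planes whose boundary lines have such slopes. The finite partial intersections are eventually polygons of the required kind. They decrease to $C$, and hence converge to $C$ in $d_H$.

For integers $k\geq3$, define
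\begin{align*}
\mathfrak{U}_k&=\big\{C\in\mathfrak{C}\,\colon\,\E_N(C)<\log^{1+1/k}N\ \text{ for some }N\geq k\big\},\\
\mathfrak{V}_k&=\big\{C\in\mathfrak{C}\,\colon\,\E_N(C)>N^{1/2-1/k}\ \text{ for some }N\geq k\big\}.
\end{align*}
These sets are open by Lemma~\ref{L:stab}. They are dense because $\mathfrak{V}_k$ contains the first family of Proposition~\ref{P:ends} and $\mathfrak{U}_k$ contains the second. Therefore
\begin{equation*}
\mathfrak{G}=\bigcap_{k\geq3}(\mathfrak{U}_k\cap\mathfrak{V}_k)
\end{equation*}
is residual. For every $C\in\mathfrak{G}$ and every $\varepsilon>0$, each of the inequalities
\begin{equation}\label{E:osc}
\E_N(C)<\log^{1+\varepsilon}N,\qquad\E_N(C)>N^{1/2-\varepsilon}
\end{equation}
holds for infinitely many $N$.

\subsection{Crossing the intermediate orders}

\begin{lem}\label{L:cross}
Let $C\in\mathfrak{G}$. Let $f(N)=N^\alpha$ with $\alpha\in(0,1/2)$, or let $f(N)=\log^\beta N$ with $\beta>1$. Then, for every positive integer $q$, there are infinitely many $n$ such that
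\begin{equation*}
f(N)/2\leq\E_N(C)\leq2f(N)\quad\text{for all}\quad N\in[n,n+q].
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{E:osc}, the difference $\E_N(C)-f(N)$ is negative infinitely often and positive infinitely often. As $f$ is increasing, there are infinitely many $n$ with
\begin{equation*}
\E_n(C)\leq f(n)\leq f(n+1)<\E_{n+1}(C).
\end{equation*}
For such $n$, inequality \eqref{E:step} gives $|\E_n(C)^{1/2}-f(n)^{1/2}|\leq M$, where $M$ depends only on $C$. Applying it at most $q$ more times, we get
\begin{equation*}
\big|\E_N(C)^{1/2}-f(n)^{1/2}\big|\leq(q+1)M\quad\text{for all}\quad N\in[n,n+q].
\end{equation*}
Since $f(n)\to+\infty$ and $f(n+q)/f(n)\to1$, the ratio $\E_N(C)/f(N)$ tends to $1$, uniformly on $[n,n+q]$, as $n\to+\infty$ through these values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Decreasing $\varepsilon_i$ strengthens \eqref{E:goal}, so we may assume that $\varepsilon_i<1$. Set
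\begin{equation*}
f_i(N)=\begin{cases}
\log^{1+\varepsilon_i/2}N&\text{if }\alpha_i=0,\\
N^{\alpha_i}&\text{if }0<\alpha_i<1/2,\\
N^{1/2-\varepsilon_i/2}&\text{if }\alpha_i=1/2.
\end{cases}
\end{equation*}
For all sufficiently large $N$, the bounds $f_i(N)/2\leq\E_N(C)\leq2f_i(N)$ imply \eqref{E:goal}. By Lemma~\ref{L:cross}, they hold throughout $[n,n+q_i]$ for arbitrarily large $n$. Choose $N_i$ among these $n$, sufficiently large and greater than the previously chosen terms.
\end{proof}

\section{The two extreme orders}\label{S:ends}

It remains to prove Proposition~\ref{P:ends}. We use the Fourier transform $\widehat g(\bxi)=\int g(\mathbf{x})e^{-2\pi i\bxi\cdot\mathbf{x}}\de\mathbf{x}$, and we write
\begin{equation*}
S_{\mathcal{P}}(\mathbf{m})=\sum_{\mathbf{p}\in\mathcal{P}}e^{2\pi i\mathbf{m}\cdot\mathbf{p}},
\qquad
w_C(\bxi)=\int_0^1\big|\widehat{\mathds{1}}_{\delta C}(\bxi)\big|^2\de\delta .
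\end{equation*}
The function $\btau\mapsto\mathcal{D}(\mathcal{P},\btau+\delta C)$ has mean zero, and its Fourier coefficient at $\mathbf{m}\neq\mathbf{0}$ is $S_{\mathcal{P}}(-\mathbf{m})\widehat{\mathds{1}}_{\delta C}(-\mathbf{m})$. Parseval's identity therefore gives the familiar formula
\begin{equation}\label{E:Pars}
\mathcal{D}_2(\mathcal{P},C)=\sum_{\mathbf{m}\in\Z^2\setminus\{\mathbf{0}\}}|S_{\mathcal{P}}(\mathbf{m})|^2\,w_C(\mathbf{m}).
\end{equation}

\subsection{Lower bound}

Estimates like the following one are obtained in \cite{BT,BCT} through finite differences. We test instead against a band-limited function with vanishing moments that is non-negative on a half-line. Functions of this kind are known from Logan's extremal problem (see~\cite{GIT}).

\begin{lem}\label{L:Four}
If $C=K+B(r)$ with $K\in\mathfrak{C}$ and $r>0$, then $w_C(\bxi)\gtrsim_r|\bxi|^{-3}$ for $|\bxi|\geq1$.
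\end{lem}

\begin{proof}
Fix a smooth, real, even function $\eta\not\equiv0$ supported in $[-1/2,1/2]$, and set $h=(\widehat\eta)^2$. Then $h$ is an even, non-negative Schwartz function with $\operatorname{supp}\widehat h\subset[-1,1]$. Being real-analytic, it has only isolated zeros. Choose $\sigma>0$ such that $\int_\R(t^2-\sigma^2)h(t)\de t=0$, and define $\psi$ by
\begin{equation*}
\psi(t-\sigma)=(t^2-\sigma^2)h(t).
\end{equation*}
Then $\psi\geq0$ on $[0,+\infty)$, with strict inequality almost everywhere there. Translation and multiplication by a polynomial do not enlarge the support of the Fourier transform, so $\operatorname{supp}\widehat\psi\subset[-1,1]$. The right-hand side is even with integral zero, so $\widehat\psi(0)=\widehat\psi'(0)=0$, and thus $|\widehat\psi(s)|\lesssim s^2$.

Now let $\rho=|\bxi|\geq1$ and $a=\min_{\mathbf{x}\in C}\bxi\cdot\mathbf{x}$. We estimate
\begin{equation*}
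I=\int_C\psi(\bxi\cdot\mathbf{x}-a)\de\mathbf{x}
\end{equation*}
in two ways. By Fourier inversion, the identity $\widehat{\mathds{1}}_{\delta C}(\bxi)=\delta^2\widehat{\mathds{1}}_C(\delta\bxi)$, and the Cauchy--Schwarz inequality,
\begin{equation*}
I=\int_{-1}^1\widehat\psi(s)e^{-2\pi isa}\,\widehat{\mathds{1}}_C(-s\bxi)\de s
\lesssim\int_0^1\delta^2\big|\widehat{\mathds{1}}_C(\delta\bxi)\big|\de\delta\leq w_C(\bxi)^{1/2}.
\end{equation*}
On the other hand, let $\mathbf{y}$ minimise $\bxi\cdot\mathbf{y}$ over $K$. The disk $\mathbf{y}+B(r)$ lies in $C$ and touches the line $\bxi\cdot\mathbf{x}=a$. Its chord at distance $t\in[0,r]$ from that line has length $2\sqrt{t(2r-t)}\geq2\sqrt{rt}$. The integrand of $I$ is non-negative on $C$, so we may discard everything outside this disk and obtain
\begin{equation*}
I\geq2\sqrt r\int_0^r\sqrt t\,\psi(\rho t)\de t
=2\sqrt r\,\rho^{-3/2}\int_0^{\rho r}\sqrt t\,\psi(t)\de t\gtrsim_r\rho^{-3/2}.\qedhere
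\end{equation*}
\end{proof}

We conclude with the argument of Cassels~\cite{Cas} and Montgomery~\cite{Mon} in its simplest form.

\begin{proof}[Proof of Proposition~\ref{P:ends}, \textnormal{i)}]
Let $H=\lceil\sqrt{2N}\,\rceil$ and $Q=\{\mathbf{m}\in\Z^2\colon|m_1|,|m_2|<H\}$. The Fej\'er kernel
\begin{equation*}
F(\mathbf{x})=\sum_{\mathbf{m}\in Q}\Big(1-\frac{|m_1|}{H}\Big)\Big(1-\frac{|m_2|}{H}\Big)e^{2\pi i\mathbf{m}\cdot\mathbf{x}}
\end{equation*}
is non-negative, and $F(\mathbf{0})=H^2$. Keeping only the diagonal terms, we see that every configuration of $N$ points satisfies
\begin{equation*}
\sum_{\mathbf{m}\in Q}|S_{\mathcal{P}}(\mathbf{m})|^2\geq\sum_{\mathbf{p},\mathbf{p}'\in\mathcal{P}}F(\mathbf{p}-\mathbf{p}')\geq NH^2\geq2N^2.
\end{equation*}
The term $\mathbf{m}=\mathbf{0}$ equals $N^2$, and every other $\mathbf{m}\in Q$ has $1\leq|\mathbf{m}|\leq2\sqrt N$. Hence \eqref{E:Pars} and Lemma~\ref{L:Four} give $\mathcal{D}_2(\mathcal{P},C)\gtrsim_r N^2\cdot N^{-3/2}=N^{1/2}$.
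\end{proof}

\subsection{Upper bound}

The following is a version of Davenport's argument~\cite{Dav} with badly approximable slopes; compare~\cite{BC}.

\begin{proof}[Proof of Proposition~\ref{P:ends}, \textnormal{ii)}]
Write $L_s(\bxi)=\xi_1+s\xi_2$. By the divergence theorem, $|\widehat{\mathds{1}}_{\delta K}(\bxi)|$ is at most $(2\pi|\bxi|)^{-1}$ times the sum of the moduli of the integrals of $e^{-2\pi i\bxi\cdot\mathbf{x}}$ along the sides of $\delta K$. For a side of slope $s$, this modulus is at most the length of the side, and at most $\sqrt{1+s^2}/(\pi|L_s(\bxi)|)$. Therefore
\begin{equation*}
w_K(\bxi)\lesssim_K\sum_s|\bxi|^{-2}\big(1+|L_s(\bxi)|\big)^{-2},
\end{equation*}
where $s$ runs over the finitely many slopes of $K$. For the grid $\mathcal{P}=(n^{-1}\Z^2)/\Z^2$, the sum $S_{\mathcal{P}}$ equals $n^2$ on $n\Z^2$ and vanishes elsewhere. So \eqref{E:Pars} yields
\begin{equation}\label{E:grid}
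\E_{n^2}(K)\leq n^4\sum_{\mathbf{m}\neq\mathbf{0}}w_K(n\mathbf{m})\lesssim_K\sum_s\sum_{\mathbf{m}\neq\mathbf{0}}|\mathbf{m}|^{-2}\big(n^{-1}+|L_s(\mathbf{m})|\big)^{-2}.
\end{equation}

Fix a slope $s=a/b+\sqrt2$, with $a,b$ integers and $b\geq1$, and put $s'=a/b-\sqrt2$. For $\mathbf{m}\in\Z^2\setminus\{\mathbf{0}\}$, the number
\begin{equation*}
b^2L_s(\mathbf{m})L_{s'}(\mathbf{m})=(bm_1+am_2)^2-2b^2m_2^2
\end{equation*}
is a non-zero integer, whence $|L_s(\mathbf{m})|\gtrsim_s|\mathbf{m}|^{-1}$.

For $j\geq0$, let $A_j=\{\mathbf{m}\in\Z^2\colon2^j\leq|\mathbf{m}|<2^{j+1}\}$. Applying the last bound to differences, we find that the values of $L_s$ at distinct points of $A_j\cup\{\mathbf{0}\}$ are at least $c2^{-j}$ apart, with $c=c(s)>0$. Thus $A_j$ contributes to the inner sum in \eqref{E:grid} at most
\begin{equation*}
2\cdot4^{-j}\sum_{\ell\geq1}\big(n^{-1}+c\ell2^{-j}\big)^{-2}
=2\sum_{\ell\geq1}\big(2^j/n+c\ell\big)^{-2}\lesssim_s\min\{1,\,n2^{-j}\}.
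\end{equation*}
Summing over $j\geq0$ and over the slopes gives $\E_{n^2}(K)\lesssim_K\log n$.
\end{proof}

\end{document}
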